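\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\m}{\mathfrak m}
\newcommand{\ddb}{i\partial\bar\partial}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Flat reversible Finsler manifolds]{Flat reversible Finsler manifolds and the rigidity of sharp uncertainty principles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, in every dimension, a complete reversible Finsler manifold with zero flag curvature and positive uniformity constant is a quotient of a Minkowski space. Nothing is assumed about the $S$-curvature or the Cartan tensor. The first step is of independent interest: on a complete reversible flat manifold the $S$-curvature of the Busemann-Hausdorff measure vanishes automatically, even if the uniformity constant decays quadratically at infinity. Consequently, under these assumptions, one of the three conditions by which Huang, Krist\'aly and Zhao characterized the existence of extremals in sharp uncertainty principles follows from the other two, and in the uniform case their rigidity theorems characterize normed spaces. The proofs use holomorphic functions of polynomial growth on the tangent bundle.
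\end{abstract}
\maketitle

\section{Introduction}

Suppose that either $p=2$, $q=0$ and $n\ge2$, or $0<q<2<p$ and $2<n<\frac{2(p-q)}{p-2}$. On an $n$-dimensional Finsler manifold $(M,F)$ with a smooth positive measure $\m$, put $\rho_x=d_F(x,\cdot)$ and
\[
J_{p,q}(x,u):=\Big(\int_MF^{*2}(du)\,d\m\Big)\Big(\int_M\frac{|u|^{2p-2}}{\rho_x^{2q-2}}\,d\m\Big)\Big(\int_M\frac{|u|^p}{\rho_x^q}\,d\m\Big)^{-2}.
\]
In the Euclidean space one has
\begin{equation}\label{UP}
J_{p,q}(x,u)\ge\frac{(n-q)^2}{p^2},\qquad\forall u\in C_0^\infty(M)\setminus\{0\}.
\end{equation}
This is the Heisenberg-Pauli-Weyl principle in the first range of parameters and a Caffarelli-Kohn-Nirenberg inequality in the second. The constant is attained by $e^{-\rho_x^2}$ and $(1+\rho_x^{2-q})^{1/(2-p)}$, respectively.

Krist\'aly \cite{K} showed that these facts single out $\R^n$ among Riemannian manifolds with curvature of a fixed sign. Huang, Krist\'aly and Zhao \cite{HKZ} treated the Finsler case. Under a mild condition on the base point, they proved that the existence of extremals (in non-positive curvature) or the validity of the sharp inequality (in non-negative curvature) forces
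\begin{equation}\label{three}
\lambda_F(M)=1,\qquad\mathbf K=0,\qquad\mathbf S_{BH}=0.
\end{equation}
Here $\lambda_F$ is the reversibility, $\mathbf K$ the flag curvature and $\mathbf S_{BH}$ the $S$-curvature of the Busemann-Hausdorff measure $\m_{BH}$. They left open which manifolds satisfy \eqref{three}, see \cite[Remark 1.2 and Section 6.2]{HKZ}. The same obstacle appears for sharp Sobolev inequalities: Krist\'aly \cite{K26} and Li and Xia \cite{LX} reach a Minkowski space only for Berwald metrics.

Behind this lies the problem of describing complete flat Finsler manifolds. By Akbar-Zadeh \cite{AZ}, a forward complete metric with $\mathbf K=0$ is locally Minkowskian if its first and second Cartan tensors are bounded. Shen \cite{Sh03} applied this to Randers metrics, and constructed incomplete non-Minkowskian metrics with $\mathbf K=\mathbf S_{BH}=0$. There are also non-reversible, forward complete flat metrics which are not Minkowskian, see \cite{Sh03} and Li and Zhao \cite{LZ}; uncertainty principles on such spaces are studied by Li and Xu \cite{LXu}. In constant positive curvature, on the other hand, reversibility alone gives rigidity, see Kim and Min \cite{KM}.

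In order to state our results, let $g_y$ be the fundamental tensor of $F$. The \emph{uniformity constant} of a set $A\subset M$ is
\[
l_F(A):=\inf_{x\in A}l_F(x),\qquad l_F(x):=\min_{y,v,w\in T_xM\setminus\{0\}}\frac{g_v(y,y)}{g_w(y,y)}\in(0,1].
\]
Our first main result reads as follows.

\begin{theorem}\label{T1}
Let $(M,F)$ be a complete reversible Finsler manifold of dimension $n\ge2$ with $\mathbf K=0$ and $l_F(M)>0$. Then its universal cover is isometric to a Minkowski space.
\end{theorem}

No measure appears in this statement, and the first difficulty is to find one which is compatible with the geodesics. This can be done under a much weaker assumption.

\begin{theorem}\label{T2}
Let $(M,F)$ be a complete reversible Finsler manifold of dimension $n\ge2$ with $\mathbf K=0$. Assume that for some $o\in M$,
\begin{equation}\label{growth}
\int_1^\infty\sqrt{l_F(B_o(r))}\,dr=+\infty,
\end{equation}
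which holds for instance if $l_F\ge c(1+\rho_o)^{-2}$. Then $\mathbf S_{BH}=0$.
\end{theorem}

These theorems have the following consequences. As in \cite{HKZ}, we write $\mathscr L_\m(x)=\lim_{r\to0}r^{-n}\m(B_x^+(r))$.

\begin{theorem}\label{T3}
Let $p,q,n$ be as above and let $(M,F,\m)$ be forward complete.
\begin{itemize}
\item[(i)] If $M$ is simply connected, $\lambda_F(M)=1$, $\mathbf K=0$, $\m=\m_{BH}$ and \eqref{growth} holds, then for every $x\in M$ inequality \eqref{UP} holds and has extremals.
\item[(ii)] Let $(M,F)$ be a Cartan-Hadamard manifold with $\mathbf S\le0$, $l_F(M)>0$ and $\mathscr L_\m(x_0)=\inf\mathscr L_\m$. The lower bound $\frac{(n-q)^2}{p^2\lambda_F^2(M)}$ of $J_{p,q}(x_0,\cdot)$ is achieved by an extremal if and only if $(M,F,\m)$ is a reversible Minkowski space with a Lebesgue measure.
\item[(iii)] Let $\lambda_F(M)=1$, $\mathbf{Ric}\ge0$, $\mathbf S\ge0$, $l_F(M)>0$ and $\mathscr L_\m(x_0)=\sup\mathscr L_\m$. Then \eqref{UP} holds at $x_0$ if and only if $(M,F,\m)$ is a Minkowski space with a Lebesgue measure.
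\end{itemize}
\end{theorem}

\begin{remark}
(i) If $F$ is reversible and its first Cartan tensor is bounded, then $l_F(M)>0$. Indeed, $\log g_v(y,y)$ then has bounded derivative as $v$ runs along a plane section of the indicatrix, and such a section has $g$-length at most $2\pi$ by the Cauchy-Schwarz and Blaschke-Santal\'o inequalities. Thus Theorem \ref{T1} contains the reversible case of Akbar-Zadeh's theorem, and replaces his bounds on the third and fourth $y$-derivatives of $F^2$ by ellipticity.

(ii) We do not know whether the assumptions on $l_F$ can be dropped; see Section \ref{S5}.
\end{remark}

Let us outline the method. Flatness makes $X=TM$ a K\"ahler manifold, and reversibility makes every geodesic an entire curve in $X$. We construct sections of real powers of the canonical bundle which are polynomials along these curves. Comparing the first power with an \emph{irrational} one, we obtain a holomorphic volume form which is constant along geodesics; this gives Theorem \ref{T2}. For Theorem \ref{T1} we show that a tangent cone of $X$ at infinity carries a free circle action. Its volume is then a positive integer, and this forces $X$ to have asymptotically as many polynomials as $\C^n$. Affine coordinates on $M$ follow.

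Several ideas come from elsewhere. The complex structure is that of Dombrowski \cite{Do}, and is adapted in the sense of Guillemin and Stenzel \cite{GS} and Lempert and Sz\H oke \cite{LS}; for the Finsler case see Duchamp and Kalka \cite{DK}. Extending such a structure across a real locus in order to prove rigidity is a strategy of LeBrun and Mason \cite{LM}. Algebraization of entire Grauert tubes over compact Riemannian manifolds is studied in \cite{AB,BL,So}. Our use of three circles and tangent cones is modelled on Liu \cite{Liu} and Donaldson and Sun \cite{DS}, although no curvature bound on $X$ is available here. The integrality argument is akin to Weinstein's \cite{We}, and the last step follows Demailly's treatment of Seshadri constants \cite{De92}.

The paper is organized as follows. Section \ref{S2} collects the geometric and analytic tools. Theorems \ref{T2}, \ref{T1} and \ref{T3} are proved in Sections \ref{S3}, \ref{S4} and \ref{S5}, respectively.

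\section{Preliminaries}\label{S2}

The hypotheses of Theorems \ref{T1} and \ref{T2} pass to the universal cover. In Sections \ref{S2}--\ref{S4} we therefore assume that $(M,F)$ is complete, simply connected and reversible, that $\mathbf K=0$, and that \eqref{growth} holds. We abbreviate plurisubharmonic to psh.

\subsection{Elements from Finsler geometry}
We refer to \cite{BCS,Sh01}. Let $G^i$ be the geodesic coefficients, and set
\[
N^i_j=\frac{\partial G^i}{\partial y^j},\qquad\partial_j=\frac{\partial}{\partial y^j},\qquad\delta_j=\frac\partial{\partial x^j}-N_j^i\partial_i,\qquad\delta y^i=dy^i+N^i_jdx^j.
\]
By reversibility, $N(x,sy)=sN(x,y)$ for all real $s$. The curvature of the nonlinear connection is determined by the Riemann curvature, so
\begin{equation}\label{comm}
\delta_jF=0,\qquad[\delta_j,\delta_k]=0,\qquad[\delta_j,\partial_k]=[\delta_k,\partial_j].
\end{equation}
Every $\exp_x$ is a $C^1$-diffeomorphism, smooth off the origin, and all geodesics minimize. A \emph{line} is a non-constant geodesic $\gamma:\R\to M$. A field $e$ along $\gamma$ is \emph{parallel} if $\dot e^i+N^i_j(\dot\gamma)e^j=0$; then $g_{\dot\gamma}(e,e)$ is constant. The Jacobi fields are $e+te'$ with $e,e'$ parallel. A measure has vanishing $S$-curvature exactly when its density is constant on parallel frames along lines.

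By John's theorem we may fix a smooth Riemannian metric $\mathfrak h$ with $\mathfrak h\le F^2\le2n\mathfrak h$.

\subsection{The complex structure}
We identify $M$ with the zero section of $X=TM$, and write $d^c=\frac i2(\bar\partial-\partial)$, so that $dd^c=\ddb$.

\begin{lemma}\label{Lcx}
$X$ is a complex manifold, with its usual $C^1$-structure, such that the forms $\eta^j=dx^j+i\delta y^j$ are of type $(1,0)$ off $M$. Moreover:
\begin{itemize}
\item[(i)] $M$ is a smooth totally real submanifold, and $y\mapsto-y$ is antiholomorphic.
\item[(ii)] $F$ is psh, $F^2$ is $C^{1,1}$, $d^cF^2=-g_{jk}y^jdx^k$ and $\omega:=\ddb F^2=g_{jk}dx^j\wedge\delta y^k$.
\item[(iii)] For each line $\gamma$, the map $\gamma^\C(t+is)=s\dot\gamma(t)\in T_{\gamma(t)}M$ is holomorphic on $\C$. A parallel frame $(e_a)$ extends to a holomorphic frame $(E_a)$ of $TX$ along $\gamma^\C$. The Jacobi fields $e_a$ and $te_a$ induce the variations $E_a(\zeta)$ and $\zeta E_a(\zeta)$ of $\gamma^\C$.
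\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{comm} the fields $\delta_j+i\partial_j$ commute, so the structure is integrable off $M$. Let $\mathbf G=y^j\delta_j$. For a smooth function $\phi(x)$ put $\phi_m=\mathbf G^m\phi/m!$, which is homogeneous of degree $m$ in $y$. From $[\partial_j,\mathbf G]=\delta_j-N_j^k\partial_k$ and $[\delta_j,\mathbf G]=-N_j^k\delta_k$ we obtain by induction $\partial_j\phi_{m+1}=\delta_j\phi_m$. Hence the formal series $\sum i^m\phi_m$ is annihilated by every $\delta_j+i\partial_j$.

Take $\phi=x^k$, and sum the series by Borel's lemma in polar coordinates for $y$. This gives a $C^{1,1}$ chart $z=x+iy+O(|y|^2)$, smooth off $M$, whose derivatives grow at most polynomially in $|y|^{-1}$. All derivatives of $(\delta_j+i\partial_j)z^k$ are $O(|y|^\infty)$. In this chart the complex structure therefore agrees with the standard one to infinite order along $\R^n$. It extends smoothly, and the Newlander-Nirenberg theorem provides holomorphic charts. The transition maps are $C^1$ and holomorphic off $M$, hence holomorphic. Reversibility shows that $y\mapsto-y$ takes $\eta^j$ to $\bar\eta^j$. This proves (i).

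The formulas in (ii) follow from $\delta_jF=0$ and the usual expression of the symplectic form. They give $\ddb F=\frac12F_{y^jy^k}dx^j\wedge\delta y^k\ge0$ off $M$. On $M$ the function $F$ attains its minimum, so it is psh everywhere.

For $s\neq0$, the derivatives of $\gamma^\C$ in $t$ and $s$ are the horizontal and vertical lifts of $\dot\gamma$; for $s<0$ this uses reversibility. Thus $\gamma^\C$ is holomorphic. A Jacobi field $Y$ induces a holomorphic variation of $\gamma^\C$ on which $\eta$ takes the value $Y(t)+isY'(t)$. This proves (iii).
\end{proof}

The K\"ahler metric $\omega$ is the Sasaki metric. It is in general discontinuous along $M$, and the next lemma provides a smooth substitute.

\begin{lemma}\label{Lcomplete}
There is a smooth function $\widetilde\phi$ with $|\widetilde\phi-F^2|\le1$ such that $\widetilde\omega=\ddb\widetilde\phi$ is a complete K\"ahler metric. If $l_F(M)>0$, then $\widetilde\omega\ge c\omega$.
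\end{lemma}

\begin{proof}
The form $\omega_0=l_F(x)\mathfrak h_{jk}dx^j\wedge\delta y^k$ is continuous and positive, and $\omega_0\le\omega$. Along a path of finite $\omega_0$-length the point $x$ stays bounded by \eqref{growth}, and then so does $F$, because $dF=F_{y^j}\delta y^j$. Thus $\omega_0$ is complete. Richberg's theorem \cite[Theorem I.5.21]{Dbook} gives $\widetilde\phi$ with $\widetilde\omega\ge\omega_0/2$.
\end{proof}

\subsection{$L^2$-estimates}
For a holomorphic $n$-form $f$, we denote by $|f|^2$ the associated volume form. The following is a special case of Demailly \cite[Th\'eor\`eme 5.1]{De82}. The subscript ac denotes the absolutely continuous part.

\begin{lemma}\label{LH}
Let $Z$ be an $n$-dimensional complex manifold admitting a complete K\"ahler metric, and $L$ a line bundle with a singular metric $e^{-\psi}$ whose local weights are psh. Let $\chi\in W^{1,2}$ be real, bounded and compactly supported, with $i\partial\chi\wedge\bar\partial\chi\le H(\ddb\psi)_{\rm ac}$ for a function $H\ge0$. If $f$ is a holomorphic $L$-valued $n$-form near ${\rm supp}\,\chi$, there is a global holomorphic $\widetilde f$, depending linearly on $f$, with
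\[
\int_Z|\widetilde f-\chi f|^2e^{-\psi}\le\int_ZH|f|^2e^{-\psi},
\]
provided that the right-hand side is finite.
\end{lemma}

\begin{lemma}\label{Lcount}
Let $Z$ be as above, $\psi$ a locally bounded psh function, and $E\Subset Z$ a measurable set. Suppose that $\ddb\psi\ge\vartheta$ near $\overline E$, where $\vartheta$ is a smooth K\"ahler form. For large $k$ there is a finite-dimensional space $W_k$ of holomorphic $n$-forms on $Z$ such that
\[
\dim W_k\ge c_nk^n\int_E\vartheta^n,\qquad\int_Z|f|^2e^{-k\psi}\le k\int_E|f|^2e^{-k\psi},\quad\forall f\in W_k.
\]
\end{lemma}

\begin{proof}
At $a\in\overline E$ take coordinates in which $\vartheta(a)$ is standard. On the ball of radius $Lk^{-1/2}$, the Ohsawa-Takegoshi theorem \cite{OT} gives a form $f$ with $f(a)=dz$ and $\int|f|^2e^{-k\psi}\le C_{n,L}k^{-n}e^{-k\psi(a)}$. Let $\chi$ be a cut-off function for this ball. The weight $k\psi+n\chi\log(k|z|^2/L^2)$ has curvature at least $k\vartheta/2$ on the ball if $L=L(n)$ is large. Lemma \ref{LH} then gives a global form with the same value at $a$ and the same bound, up to a dimensional constant.

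Thus the quadratic form $\int_E|f|^2e^{-k\psi}$ has trace at least $2c_nk^n\int_E\vartheta^n$ on the Hilbert space of holomorphic forms in $L^2(e^{-k\psi})$. Its eigenvalues are at most $1$. Cover $\overline E$ by finitely many small coordinate balls. By the Schwarz lemma, forms vanishing to order $j$ at all the centers have Rayleigh quotient at most $e^{Ck}4^{-j}$, and they form a subspace of codimension $O(j^n)$. Hence the eigenvalues below $1/k$ have sum $O(k^{n-1})$. Let $W_k$ be spanned by the remaining eigenvectors.
\end{proof}

\subsection{A growth estimate}
On $X$ put $\rho(x,y)=\max\{1,d_F(o,x),F(x,y)\}$ and $D_r=\{\rho\le r\}$. For a psh function $u$, let
\[
m_u(r)=\max\{u(\gamma^\C(\zeta)):\ |\zeta|\le r,\ \gamma(0)=o,\ F(\dot\gamma)=1\}.
\]
This is a convex function of $\log r$, and it bounds $u$ on $B_o(r)\subset M$.

\begin{lemma}\label{Lgrowth}
Let $R\ge2$ and let $u\not\equiv-\infty$ be psh on $X$. If $\sup_{D_{2R}}u\le m_u(R)+A$, then
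\[
u\le m_u(1)+A\log_2(4\rho)\quad\text{on }D_{R/2}.
\]
\end{lemma}

\begin{proof}
By convexity, $m_u(t)\le m_u(1)+A\log_2t$ for $1\le t\le2R$. A point of $D_r$, $1\le r\le R/2$, has the form $\gamma^\C(is)$, where $\gamma$ has unit speed, $d_F(o,\gamma(0))\le r$ and $0\le s\le r$. On the boundary of the upper half-disc of radius $R$, the subharmonic function $u\circ\gamma^\C$ is bounded by the harmonic function $m_u(1)+A\log_2(2|\zeta+ir|)$. The maximum principle concludes the proof.
\end{proof}

\section{Vanishing of the $S$-curvature (proof of Theorem \ref{T2})}\label{S3}

\subsection{A psh function of logarithmic growth}
We first note that
\begin{equation}\label{vol}
\int_{D_R}\omega^n\ge c_nR^{2n},\qquad R\ge1.
\end{equation}
Indeed, $\omega^n/n!$ is the Liouville measure and $F^*\le|\cdot|_{\mathfrak h}$, so it suffices to show that $\vol_{\mathfrak h}B_o(R)\ge c_nR^n$. We use an argument of Gromov \cite{Gr}. Suppose that the sphere $\partial B_o(r)$ has filling radius less than $\varepsilon$. Send the vertices of a finely triangulated filling to nearest points of the sphere, and extend over the simplices by geodesic cones in $M$. The sphere then bounds in its $C_n\varepsilon$-neighborhood in $M$. As it does not bound in $M\setminus\{o\}$, we get $\varepsilon\ge r/C_n$. By Gromov's filling radius inequality the sphere has area at least $c_nr^{n-1}$, and the co-area formula gives \eqref{vol}.

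\begin{proposition}\label{Ppsh}
There are psh functions $U\le V$ on $X$, with $0\le U\le C\log(4\rho)$, which are distinct but agree outside a compact subset of a coordinate ball $B$.
\end{proposition}

\begin{proof}
Fix $R\ge4$. By \eqref{vol} and Lemma \ref{Lcount}, applied to $\psi=F^2/R^2$ and a compact set $E\subset D_R\setminus M$, we get spaces $W_k$ with $\dim W_k\ge ck^n$. The constant $c>0$ does not depend on $R$.

Fix a smooth volume form $\nu$ on $X$. For $f_k\in W_k\setminus\{0\}$ put $u_k=k^{-1}\log(|f_k|^2/\nu)$; locally, these functions are psh up to smooth terms of size $O(1/k)$. Suppose first that $\int_X|f_k|^2e^{-k\psi}=1$. By the sub-mean value inequality and Hartogs' lemma, a subsequence of $u_k$ converges in $L^1_{\rm loc}$ to a psh function $u\le\psi$ with $\max_E(u-\psi)=0$. So $u(\gamma^\C(is))\ge0$ at some point of $D_R$, with $\gamma$ of unit speed. On the upper half-disc of radius $2R$ we have $u\circ\gamma^\C\le4$, and the two-constants theorem gives $m_u(3R)\ge-C$ for an absolute constant $C$. Since $u\le36$ on $D_{6R}$, Lemma \ref{Lgrowth} yields
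\begin{equation}\label{ulog}
u\le m_u(1)+A\log_2(4\rho)\quad\text{on }D_R,
\end{equation}
with an absolute constant $A$. This inequality is unaffected by adding a constant to $u$.

Choose a smooth function $\beta\ge0$ on $X$ with $\beta=0$ on $D_1$ and $\beta>A\log_2(4\rho)$ outside $D_2$. Let $U_R\ge0$ be the largest psh function on the interior of $D_R$ which is at most $\min\{\beta,A\log_2(4\rho)\}$. The contact set $T_R=\{U_R=\beta\}$ is a compact subset of $D_2$.

Now give $W_k$ the norm $\int_{D_3}|f|^2e^{-k\beta}$, and let $\mu_k=\sup_{\|f\|=1}|f|^2e^{-k\beta}$ be its Bergman measure on $D_3$. Its mass is $\dim W_k$. For unit vectors $f_k$, the functions $u_k$ subconverge to a psh function $u$ which satisfies \eqref{ulog}, and $u\le\beta$ inside $D_3$. In particular $m_u(1)\le0$, whence $u\le U_R$. By Hartogs' lemma, $\mu_k$ tends to zero locally uniformly on $D_3\setminus T_R$. On $D_2$ the densities of $k^{-n}\mu_k$ are uniformly bounded, and the local Morse inequality \cite{Ber} gives
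\[
\limsup_{k\to\infty}k^{-n}\mu_k\le C_n\mu_\beta,\qquad\mu_\beta:=\mathbf 1_{\{\ddb\beta>0\}}(\ddb\beta)^n.
\]
Therefore $\mu_\beta(T_R)\ge c'>0$, independently of $R$.

As $R\to\infty$, the functions $U_R$ decrease to a psh function $U\le\beta$ on $X$, and $\mu_\beta(\{U=\beta\})\ge c'$. Choose a coordinate ball $B$ on which $\beta$ is strictly psh and in which $\{U=\beta\}$ has positive measure. The Monge-Amp\`ere measures of a psh function and of a smooth majorant agree on their contact set, see Di Nezza and Trapani \cite{DT}. (Their compact statement applies here, since both functions extend from a smaller ball to $\C P^n$.) Thus $(\ddb U)^n\ne0$ on $B$. By Bedford and Taylor \cite{BT}, $U$ is not maximal in $B$, which means that $V$ exists.
\end{proof}

\subsection{Polynomial forms}
Since $X$ is contractible, its canonical bundle $\cK$ has a continuous nowhere vanishing section $\Omega_0$. Write local holomorphic frames as $e^{a_i}\Omega_0$. The cocycle $e^{\lambda(a_i-a_j)}$ defines a holomorphic line bundle $\cK^\lambda$ for every $\lambda\in\R$, and $\cK^\lambda\otimes\cK^{\lambda'}=\cK^{\lambda+\lambda'}$.

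Along $\gamma^\C$, the frame $(E_a)$ trivializes $\cK$, hence also $\cK^\lambda$. A holomorphic section $f$ of $\cK^\lambda$ thus gives an entire function $f_\gamma$, defined up to a constant factor. We call $f$ \emph{polynomial of degree at most $d$} if every $f_\gamma$ is a polynomial of degree at most $d$. If such a section vanishes to order greater than $d$ at a point of $M$, it vanishes on all lines through this point, hence on $M$, hence on $X$. Consequently,
\begin{equation}\label{ord}
\ord_af\le d\quad(a\in M,\ f\ne0),
\end{equation}
and these sections form a space of dimension at most $\binom{d+n}n$.

\begin{lemma}\label{Lpoly}
Let $e^{-\psi}$ be a singular metric on $\cK^{\lambda-1}$ whose weight along each line, in the above trivialization, is at most $2d\log(1+|\zeta|)+C_\gamma$. If $f$ is a holomorphic section of $\cK^\lambda$ and $|f|^2e^{-\psi}$ is integrable outside a compact set, then $f$ is polynomial of degree at most $d$.
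\end{lemma}

\begin{proof}
Parametrize $X\setminus M$ locally by $(\gamma,\zeta)\mapsto\gamma^\C(\zeta)$, where $\gamma$ runs over a $(2n-2)$-parameter family of unit speed lines. By Lemma \ref{Lcx}(iii), the Jacobian with respect to $(E_a)$ is $c(\gamma)|{\rm Im}\,\zeta|^{n-1}$. By Fubini's theorem, for almost every $\gamma$ the function $|f_\gamma|^2(1+|\zeta|)^{-2d}|{\rm Im}\,\zeta|^{n-1}$ is integrable on $\C$. Then $f_\gamma$ is a polynomial of degree at most $d$, and by continuity this holds for all $\gamma$.
\end{proof}

\begin{proposition}\label{Pbig}
There are polynomial sections $f_0,\dots,f_n$ of $\cK$ such that the quotients $h_i=f_i/f_0$, $1\le i\le n$, are local coordinates centered at some point $a\in M$ with $f_0(a)\ne0$.
\end{proposition}

\begin{proof}
Take $U,V$ and $B=\{|z|<1\}$ from Proposition \ref{Ppsh}. On $B$ put $\psi=V+\varepsilon(|z|^2-1)$ and $v=\max\{\psi-U,0\}$, and extend $v$ by zero. Then $v$ has compact support in $B$, and $U+v$ is psh on $X$. For small $\varepsilon,\delta>0$, the set $E=\{v\ge2\delta\}$ has positive measure. The weight $\Phi=k\log(e^U+e^{U+v})$ satisfies
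\[
\ddb\Phi\ge\frac{ke^v}{(1+e^v)^2}\,i\partial v\wedge\bar\partial v,\qquad\Phi=k\psi+k\log(1+e^{-v})\ \text{ on }\{v>0\}.
\]
Let $W_k$ be given by Lemma \ref{Lcount} for $(B,\psi,E)$. Apply Lemma \ref{LH} on $X$ to $f\in W_k$, with $\chi=\min\{v/\delta,1\}$ and $H=C\mathbf 1_{\{0<v<\delta\}}$. We obtain
\[
\int_X|\widetilde f-\chi f|^2e^{-\Phi}\le C(1+e^{-\delta})^{-k}\int_B|f|^2e^{-k\psi}\le Ck\Big(\frac{1+e^{-2\delta}}{1+e^{-\delta}}\Big)^k\int_E|f|^2e^{-\Phi}.
\]
Hence $f\mapsto\widetilde f$ is injective for large $k$. By Lemma \ref{Lpoly}, the polynomial sections of $\cK$ of degree at most $Ck$ form a space of dimension at least $ck^n$.

Fix a non-zero polynomial section $f_0$. Let $r$ be the generic rank of the family of all differentials $d(f/f_0)$ with $f$ polynomial. A proper analytic subset cannot contain $M$, so this rank is attained at some $a\in M$ with $f_0(a)\neq0$. Near $a$, every $f/f_0$ is a function of $r$ fixed coordinates. By \eqref{ord}, the above dimension is $O(k^r)$. Thus $r=n$.
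\end{proof}

\subsection{The holomorphic volume form}
It remains to remove the zeros of $f_0$.

\begin{proposition}\label{POmega}
There is a nowhere vanishing holomorphic $n$-form $\Omega$ on $X$ such that every $\Omega_\gamma$ is constant.
\end{proposition}

\begin{proof}
Fix an irrational number $\kappa>n+1$. The weight
\[
\psi=n\log\sum_{i=1}^n|f_i|^2+(\kappa-1-n)\log\sum_{i=0}^n|f_i|^2
\]
defines a singular metric on $\cK^{\kappa-1}$. It is strictly psh near $a$, and $e^{-\psi}$ has an isolated non-integrable singularity at $a$. Lemmas \ref{LH} and \ref{Lpoly} give a polynomial section $\sigma$ of $\cK^\kappa$ with $\sigma(a)\ne0$. Then
\[
\Theta=d\log(\sigma/f_0^\kappa)=\sum_{i=1}^nb_i\,dh_i
\]
is a well-defined closed meromorphic $1$-form on $X$. Its residue along an irreducible hypersurface $A$ is
\begin{equation}\label{res}
\ord_A\sigma-\kappa\ord_Af_0.
\end{equation}

\emph{Step 1: $\Theta$ is algebraic.} Let $\mathscr F$ be the field of quotients of two polynomial sections of the same power of $\cK$. Any $n+1$ elements of $\mathscr F$ are algebraically dependent: after clearing denominators, their $\binom{N+n+1}{n+1}$ monomials of degree at most $N$ lie in a space of dimension $O(N^n)$, by \eqref{ord}. Differentiating in a family of lines, we see that the $E_a$-components of $f_0^2dh_i$ and of $\sigma f_0\Theta$ are polynomials of bounded degree. By Cramer's rule, $b_i\in\mathscr F$.

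Let $Y$ be a smooth projective $n$-fold with function field $\C(h_1,\dots,h_n,b_1,\dots,b_n)$. We have a meromorphic map $\pi:X\dashrightarrow Y$ which is generically a local biholomorphism, and $\Theta=\pi^*\Theta_Y$ for a closed rational form $\Theta_Y$.

\emph{Step 2: $H^1(Y,\C)=0$.} If $\gamma$ is a line through a generic point of $M$, then $\pi\circ\gamma^\C$ is rational and extends to $\C P^1$. Every holomorphic $1$-form on $Y$ vanishes on these curves. Its pull-back therefore vanishes at generic points of $M$, hence on $X$, and so the form is zero. The claim follows from the Hodge decomposition.

\emph{Step 3: conclusion.} Let $\Delta=\bigcup\Delta_l$ be a divisor containing the poles of $\Theta_Y$. We have the exact sequence
\[
0\to H^1(Y\setminus\Delta,\Q)\to\bigoplus_l\Q\Delta_l\to H^2(Y,\Q).
\]
By Step 2, a divisor with torsion Chern class has a principal multiple. Hence every class in $H^1(Y\setminus\Delta,\Q)$ is represented by $(2\pi iN)^{-1}d\log G$, where $N\ge1$ is an integer and $G$ is a rational function without zeros or poles outside $\Delta$.

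Choose a $\Q$-linear map $\ell:\C\to\Q$ with $\ell(1)=0$ and $\ell(\kappa)=1$. Take $N$ and $G$ for the class obtained by applying $\ell$ to the periods of $(2\pi i)^{-1}\Theta_Y$. Evaluating on a small loop around a generic point of $A$ and using \eqref{res}, we find that
\[
\ord_A\pi^*G=-N\ord_Af_0\quad\text{for every }A.
\]
Thus $f_0^N\pi^*G$ is a nowhere vanishing holomorphic section of $\cK^N$. Along a generic line it is rational, without zeros or poles, and hence constant. By continuity it is constant along all lines. Since $X$ is simply connected, it has an $N$-th root $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The density $\m=|\Omega|$ on $M$ is smooth, positive and constant on parallel frames. So its $S$-curvature vanishes. Since $\mathbf K=0$, we get $\m(B_x(r))=\mathscr L_\m(x)r^n$ for all $x$ and $r$. Letting $r\to\infty$ shows that $\mathscr L_\m$ is constant. Hence $\m$ is a constant multiple of $\m_{BH}$, see \cite[Lemma 2.3]{HKZ}.
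\end{proof}

\section{Minkowskian rigidity (proof of Theorem \ref{T1})}\label{S4}

In this section $l_F(M)>0$. The symbol $\asymp$ denotes comparability up to uniform constants. By means of $\Omega$, we apply Lemma \ref{LH} to functions, integrating against $|\Omega|^2$.

\subsection{Uniform coordinates}
Identify $M$ with $T_oM=\R^n$ by $\exp_o$, and put $|\cdot|=F(o,\cdot)$. By \eqref{comm} and simple connectivity, each $\theta\in\R^n$ extends to a vector field $V_\theta$ whose graph is horizontal. Its integral curves are geodesics, $F(V_\theta)=|\theta|$, and $V_{s\theta}=sV_\theta$ for $s\in\R$. We identify $X$ with $\R^{2n}$ by $z=(a,\theta)\mapsto V_\theta(a)$, and denote by $\gamma_z$ the geodesic with initial velocity $z$. Thus
\[
F(z)=|\theta|,\qquad\gamma_{(0,\theta)}(t)=t\theta,\qquad\gamma_z^\C(t+is)=(\gamma_z(t),s\theta).
\]

\begin{lemma}\label{Lunif}
\begin{itemize}
\item[(i)] $d_F(a,a')\asymp|a-a'|$ and $|\gamma_z(t)-\gamma_{z'}(t)|\le C(|a-a'|+|t||\theta-\theta'|)$.
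\item[(ii)] The metric $\omega$ and the measure $|\Omega|^2$ are comparable to the Euclidean ones on $\R^{2n}$.
\item[(iii)] For $|\theta|=1$ there is a $1$-Lipschitz function $b_\theta=-b_{-\theta}$ on $(M,d_F)$ such that $b_\theta(o)=0$ and $1-db_\theta(V_{\theta'})\asymp|\theta-\theta'|^2$ whenever $|\theta'|=1$.
\end{itemize}
\end{lemma}

\begin{proof}
The $F$-length of a parallel field varies by a bounded factor. The differentials of $\exp_x$ and of the flow of $V_\theta$ are given by the Jacobi fields $te$ and $e$. Hence all these maps are uniformly bi-Lipschitz. In particular,
\[
d_F(\exp_xtV_\theta,\exp_xtV_{\theta'})=d_F(t\theta,t\theta')+O(1)\quad\text{as }t\to\infty,
\]
and therefore $F(V_\theta(x)-V_{\theta'}(x))\asymp|\theta-\theta'|$. This gives (i) and the first part of (ii). If $d\m=\sigma(x)dx$, then $|\Omega|^2$ is a constant multiple of $\sigma^2dx\,dy$, and $\sigma^2\asymp\det g_{jk}$ because $\m$ is a multiple of $\m_{BH}$. This proves (ii).

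The form $g_{V_\theta}(V_\theta,\cdot)$ is closed, since $\omega$ vanishes on horizontal leaves. Let $b_\theta$ be its primitive. For unit vectors $u,v\in T_xM$, Taylor's formula for $F^2$ gives $1-g_u(u,v)\asymp F^2(u-v)$, and (iii) follows.
\end{proof}

Since $\omega^{n-1}$ is closed, holomorphic functions are weakly $\omega$-harmonic. By Lemma \ref{Lunif}(ii), they solve a uniformly elliptic equation in divergence form on $\R^{2n}$. The De Giorgi-Moser theory \cite[Chapter 8]{GT} gives scale-invariant H\"older estimates, and
\begin{equation}\label{moser}
|f(z)|^2\le Cr^{-2n}\int_{B(z,r)}|f|^2,\qquad z\in\R^{2n},\ r>0.
\end{equation}

\subsection{Polynomials}
Let $\cO_d$ be the space of holomorphic functions $f$ with $|f|\le C_f\rho^d$. They are polynomials of degree at most $d$ along lines. A polynomial bounded by $C(r+|t|)^d$ on $\R$ is bounded by $C(2|\zeta+ir|)^d$ on the upper half-plane. Hence a holomorphic function of polynomial growth belongs to $\cO_d$ as soon as it is $O(\rho^d)$ on $M$. In the same way,
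\begin{equation}\label{lip}
|df|\le C_f\rho^{d-1},\qquad f\in\cO_d.
\end{equation}
Indeed, \eqref{lip} holds on $M$ by Cauchy's estimate along lines. Moreover, $df(E_a)$ is a polynomial of degree at most $d-1$, because $\zeta E_a$ is a variation of lines.

For a holomorphic function $f$, write $f(t\theta)=\sum_mf^{(m)}(\theta)t^m$ on $M$. The coefficients $f^{(m)}$ are homogeneous and smooth off the origin. For $f\in\cO_d$ we call $\hat f=f^{(d)}$ its \emph{leading term}, and we let $\Gamma_d$ be the space of these terms. If $\hat f=0$ then $f\in\cO_{d-1}$, so
\begin{equation}\label{graded}
\dim\cO_d=\sum_{m\le d}\dim\Gamma_m.
\end{equation}
A \emph{limit function} is a locally uniform limit on $\R^{2n}$ of functions $f_j(R_j\,\cdot)$, where $R_j\to\infty$ and the $f_j$ are holomorphic on $X$. It is entire along the complexified lines through $o$, so it also has an expansion $\sum f^{(m)}$ on $\R^n$.

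\begin{lemma}\label{Llimit}
If $f$ is a limit function, then $f^{(m)}\in\Gamma_m$ for all $m$.
\end{lemma}

\begin{proof}
Put $\|h\|_r^2=\sum r^{2m}\|h^{(m)}\|^2_{L^2(S_oM)}$. The ratio $\|h\|_{2r}/\|h\|_r$ is non-decreasing in $r$. Suppose that $f^{(m_0)}$ has distance $c>0$ from $\Gamma_{m_0}$. Choose $d\ge m_0$ with $\|f\|_2\le2^dc$. Subtracting elements of $\cO_d$ from $f_j$, we may assume that $f^{(m)}\perp\Gamma_m$ for $m\le d$. We still have $\|f\|_1\ge c$ and $\|f\|_2\le2^dc$.

After rescaling by $R_j$, the spaces $W_j=\cO_d\oplus\C f_j$ converge locally uniformly, along a subsequence, to a space whose restriction to $\R^n$ is $\bigoplus_{m\le d}\Gamma_m\oplus\C f$. By orthogonality, $\|h\|_2\le2^d\|h\|_1$ on this space. Hence, for large $j$ and all $h\in W_j$,
\[
\|h\|_{2R_j}\le2^{d+1/2}\|h\|_{R_j},\qquad\sup_{D_{2R_j}}|h|\le C\|h\|_{R_j}.
\]
By the second inequality, Lemma \ref{Lgrowth} applies to $\log|h|$ with a constant $A$ independent of $j$ and $h$. Take Auerbach bases of $W_j$ for the norm $\exp m_{\log|h|}(1)$. By Montel's theorem they subconverge, now without rescaling, to a basis of a space $W$ of holomorphic functions of polynomial growth, with $\dim W=\dim\cO_d+1$. By the first inequality, $\|h\|_{2r}\le2^{d+1/2}\|h\|_r$ for all $r>0$ and $h\in W$. So $h^{(m)}=0$ for $m>d$, and $W\subset\cO_d$. This is a contradiction.
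\end{proof}

\begin{lemma}\label{Lsep}
The leading terms separate the points of $\R^n$.
\end{lemma}

\begin{proof}
Let $a_0\ne a_1$. Choose $\chi\in C_0^\infty(\R^{2n})$ equal to $0$ near $z_0=(a_0,0)$ and to $1$ near $z_1=(a_1,0)$, and put $\chi_R=\chi(\cdot/R)$. Let $k$ be large and $\kappa=k/R^2\le1$. We use the conjugation argument of Combes and Thomas \cite{CT}.

Consider $D=\bar\partial+\bar\partial^*$ on $(n,*)$-forms, for the complete metric $\widetilde\omega$ and the weight $\kappa\widetilde\phi$. By the Bochner-Kodaira identity, $D^2\ge c\kappa$ on $(n,l)$-forms with $l>0$. So the non-zero spectrum of $D$ has distance at least $c\sqrt\kappa$ from $0$. The inverse of $D$ on $(\ker D)^\perp$ is $G=\frac1{2\pi i}\oint\lambda^{-1}(D-\lambda)^{-1}d\lambda$, taken over a circle of radius comparable to $\sqrt\kappa$. If $v$ is bounded and $\varepsilon\sqrt\kappa$-Lipschitz, conjugation by $e^v$ changes $D$ by an operator of norm $O(\varepsilon\sqrt\kappa)$. For small $\varepsilon$ we deduce that $\|e^vGe^{-v}\|\le C\kappa^{-1/2}$.

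Define $u$ by $u\Omega=G(\bar\partial\chi_R\wedge\Omega)$. Then $f_R=\chi_R-u$ is holomorphic, and
\[
\int_X|f_R|^2e^{-kF^2/R^2}\le CR^{2n},\qquad\int_{B(Rz_i,R/\sqrt k)}|u|^2\le Ce^{-c\sqrt k}R^{2n},\quad i=0,1.
\]
By \eqref{moser}, $|u(Rz_i)|\le1/4$ for a large $k$ independent of $R$. As $R\to\infty$, the functions $f_R(R\,\cdot)$ subconverge to a limit function which separates $a_0$ and $a_1$. Lemma \ref{Llimit} concludes the proof.
\end{proof}

By Lemma \ref{Lsep}, the differentials of the leading terms have rank $n$ somewhere. We fix $w_i\in\cO_{d_i}$, $1\le i\le n$, real on $M$, such that $d\hat w_1\wedge\dots\wedge d\hat w_n\not\equiv0$. By \eqref{lip},
\[
J:=dw_1\wedge\dots\wedge dw_n/\Omega\in\cO_e,\qquad e=\sum(d_i-1).
\]
As $\Omega$ has constant coefficient on $M=\R^n$, the function $\hat J$ is a non-zero multiple of the Jacobian of $\hat w$.

\subsection{The cone at infinity}
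By Lemma \ref{Lunif}(i), there is a sequence $R_j\to\infty$ for which the limits
\[
c_z(t)=\lim R_j^{-1}\gamma_{R_jz}(t),\qquad d_\infty(a,a')=\lim R_j^{-1}d_F(R_ja,R_ja')
\]
exist locally uniformly. The curves $c_z$ satisfy the estimate of Lemma \ref{Lunif}(i), and $d_\infty(c_z(s),c_z(t))=|\theta||s-t|$. Any two points of $\R^n$ are joined by one of them.

Let $X_j$ be $\R^{2n}$ with the complex structure pulled back by $z\mapsto R_jz$. For $h\in\cO_d$, the function $\hat h(c_z(t))$ is a polynomial in $t$ of degree at most $d$. We extend $\hat h$ to $\R^{2n}$ by letting $\hat h(z)$ be its value at $t=i$. The rescaled functions $h^j=R_j^{-d}h(R_j\,\cdot)$ are then locally uniformly Lipschitz, by \eqref{lip}, and converge to $\hat h$. Set
\[
X^\circ=\{\hat J\ne0\}\subset\R^{2n},\qquad M^\circ=X^\circ\cap(\R^n\times\{0\}).
\]
The open cone $M^\circ$ is dense in $\R^n$, because $\hat J$ is a polynomial along each $c_z$. The set $X^\circ$ has full measure, by the weak Harnack inequality for the supersolutions $C-\log|J^j|$.

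Near a point of $X^\circ$, the holomorphic maps $w^j:X_j\to\C^n$ have differentials which are uniformly bounded together with their inverses. Lifting segments, we see that they are uniformly bi-Lipschitz on a fixed neighborhood. Thus $\hat w$ provides bi-Lipschitz charts which make $X^\circ$ a complex manifold. On every relatively compact open subset of $X^\circ$, the local maps $(w^j)^{-1}\circ\hat w$ fit together to holomorphic embeddings $\iota_j$ into $X_j$, which converge to the identity. In particular, limit functions along $R_j$ are holomorphic on $X^\circ$.

The complex Hessians of $F^2\circ\iota_j$ are locally bounded above and below. Hence $F^2$ is strictly psh on $X^\circ$, it belongs to $W^{2,s}_{\rm loc}$ for all $s<\infty$, and $F^2\circ\iota_j\to F^2$ in $C^1_{\rm loc}$.

We parametrize the cone over $c_z$ by
\[
P_z:\R^2\to\R^n,\qquad P_z(s,t)=s\,c_z(t/s),\quad P_z(0,t)=t\theta.
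\]
By Lemma \ref{Lunif}(i), $P_z$ is continuous, and $|P_z(\mathbf v)-P_{z'}(\mathbf v)|\le C|\mathbf v||z-z'|$. For $\hat h\in\Gamma_d$, the function $\hat h\circ P_z$ is a binary form of degree $d$, whose value at $(1,i)$ is $\hat h(z)$. The key point is that $P_z$ takes all straight lines to limit geodesics.

\begin{proposition}\label{Pplane}
Let $\mathbf v_0,\mathbf v_1\in\R^2$ and $z'=(P_z(\mathbf v_0),P_z(\mathbf v_1))$. Then $P_{z'}(s,t)=P_z(s\mathbf v_0+t\mathbf v_1)$.
\end{proposition}

\begin{proof}
Put $c(t)=P_z(\mathbf v_0+t\mathbf v_1)$ and $\theta'=P_z(\mathbf v_1)$. We must show that $c=c_{z'}$. By density and scaling, we may assume that $\theta,\theta'\in M^\circ$ and $|\theta'|=1$. Then $c(t)\in M^\circ$ for all but finitely many $t$. Moreover, $\xi(\varepsilon)=P_z(\mathbf v_1+\varepsilon\mathbf v_0)$ is smooth near $0$, since $\hat w\circ\xi$ is polynomial and $\hat w|_{\R^n}$ is a local diffeomorphism at $\theta'$. As $c(t)=t\xi(1/t)$, we have
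\begin{equation}\label{asym}
c(t)=t\theta'+O(1),\qquad|c(T)|+|c(-T)|=2T+O(1/T)\quad(T\to\infty).
\end{equation}

\emph{Step 1: peak functions.} Let $z_1\in X^\circ$ and let $k$ be large. Apply Lemma \ref{LH} on $X_j$ to the function $1$, with a cut-off at scale $1/k$ around $z_1$ and the weight
\[
2kF+n\log|w^j-w^j(z_1)|^2+\log(1+|w^j|^2).
\]
Use \eqref{moser} with $r=1/k$, and let $j\to\infty$. We get a limit function $f$ with
\begin{equation}\label{peak}
f(z_1)=1,\qquad|f(z)|\le Ck^Ce^{k(F(z)-F(z_1))}(1+|z|)^C,
\end{equation}
where $C$ does not depend on $k$.

\emph{Step 2: $c$ is $1$-Lipschitz for $d_\infty$.} For every $\varepsilon>0$, Cauchy's estimate and \eqref{peak} give
\[
|f^{(m)}(a)|\le C_{k,\varepsilon}\big((1+\varepsilon)k|a|/m\big)^m\exp(m).
\]
By Lemma \ref{Llimit}, $f^{(m)}\circ c$ is a polynomial of degree at most $m$. By \eqref{asym}, $|c(t)|\le(1+\varepsilon)|t\pm iC_\varepsilon|$ on $\R$. The maximum principle in the two half-planes now shows that $\sum f^{(m)}\circ c$ is an entire function of exponential type at most $k$. By \eqref{peak} on $\R^n$ and the Phragm\'en-Lindel\"of principle, its modulus at $t_0+is$, $s>0$, is at most $Ck^Ce^{k(s-F(z_1))}$, with $C$ independent of $k$.

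Suppose that $c(t_0)\in M^\circ$. In the chart $\hat w$, the curve $c$ extends holomorphically into $X^\circ$ near $t_0$, and there the above entire function equals $f\circ c$. Take $z_1=c(t_0+is)$ with $s>0$ small. Letting $k\to\infty$, we obtain $F(z_1)\le s$.

The polynomial $\hat w\circ c_{z_1}$ has real coefficients, and the coefficient of $t^l$ is $O(s^l)$. Its value at $i$ is $(\hat w\circ c)(t_0+is)$. Comparing real and imaginary parts, we find that
\[
c_{z_1}(0)=c(t_0)+O(s^2),\qquad c_{z_1}(1)=c(t_0+s)+O(s^2).
\]
Hence $d_\infty(c(t_0),c(t_0+s))\le s+O(s^2)$. This holds for all but finitely many $t_0$, so $c$ is $1$-Lipschitz.

\emph{Step 3: calibration.} Let $b$ be a subsequential limit of $R_j^{-1}b_{\theta'}(R_j\,\cdot)$. It is $1$-Lipschitz for $d_\infty$. By Lemma \ref{Lunif}(iii), for all $a$ and all $\vartheta\ne0$,
\begin{equation}\label{cal}
|\vartheta|\mp\big(b(c_{(a,\vartheta)}(1))-b(a)\big)\asymp|\vartheta|\,\Big|\frac\vartheta{|\vartheta|}\mp\theta'\Big|^2.
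\end{equation}
Taking $a=0$ and using \eqref{asym}, we get $b(c(T))-b(c(-T))=2T+O(1/T)$. By Step 2, the function $t-b(c(t))$ is non-decreasing, so it is constant. Write $c(t)=c_{(c(0),\vartheta)}(1)$. Then $|\vartheta|\le|t|$ by Step 2, and \eqref{cal} forces $\vartheta=t\theta'$. Thus $c=c_{z'}$.
\end{proof}

By Proposition \ref{Pplane}, the formula
\[
\mathcal R_\tau z=\big(P_z(\cos\tau,-\sin\tau),P_z(\sin\tau,\cos\tau)\big)
\]
defines a circle action on $\R^{2n}$ by uniformly Lipschitz maps which commute with dilations. Moreover,
\[
\hat h(\lambda\mathcal R_\tau z)=(\lambda e^{i\tau})^d\hat h(z),\qquad\hat h\in\Gamma_d,\ \lambda>0.
\]
Hence $\C^*$ acts holomorphically on $X^\circ$.

The circle action is free off the origin. Indeed, $\mathcal R_\pi z=-z$. If $\mathcal R_\tau z=z$ with $0<\tau<\pi$, then $c_z(\tan\frac\tau2)=c_z(-\tan\frac\tau2)$. So $\theta=0$, and then $0=P_z(\sin\tau,\cos\tau)=a\sin\tau$.

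\subsection{Counting polynomials}
Put
\[
\varphi(z)=\frac1{2\pi}\int_0^{2\pi}F^2(\mathcal R_\tau z)\,d\tau.
\]
This function is invariant, homogeneous of degree $2$, and comparable to $|z|^2$. On $X^\circ$ it is strictly psh and of class $W^{2,s}_{\rm loc}$ for all $s<\infty$. By its homogeneity under $\C^*$, the function $\log\varphi$ is psh there. Hence $\log(1+\varphi)$ is strictly psh on $X^\circ$.

\begin{lemma}\label{Lmass}
$\displaystyle\int_{X^\circ}\big(\ddb\log(1+\varphi)\big)^n\ge(2\pi)^n$.
\end{lemma}

\begin{proof}
We use locally flat forms, that is, locally bounded forms with locally bounded differential. They are stable under products and Lipschitz pull-backs, and satisfy Stokes' formula \cite{Wh}. By Lemmas \ref{Lcx} and \ref{Lunif}, the forms $d^cF^2$ of $X_j$ and their differentials are locally uniformly bounded on $\R^{2n}$. A weak-$*$ limit is locally flat on all of $\R^{2n}$, and equals $d^cF^2$ on $X^\circ$. Its average $\alpha_0$ over the circle is locally flat and equals $d^c\varphi$ on $X^\circ$.

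Since the action is free, averaging Lipschitz functions against $e^{-i\tau}$ gives a homogeneous Lipschitz map $\sigma:\R^{2n}\to\C^N$ which vanishes only at $0$ and satisfies $\sigma\circ\mathcal R_\tau=e^{i\tau}\sigma$. Its image is a complex cone of Hausdorff dimension at most $2n$. After a generic linear projection, we may therefore assume that $N=n$. We normalize $\sigma$ so that $|\sigma|^2=\varphi$. Let $\alpha_1$ be the pull-back by $\sigma$ of the form $d^c|\zeta|^2$ on $\C^n$, and put
\[
A_s=\frac{(1-s)\alpha_0+s\alpha_1}{1+\varphi},\qquad0\le s\le1.
\]
Let $\Xi$ generate the circle action on $X^\circ$. The forms $A_s$ are invariant and $A_s(\Xi)=\varphi/(1+\varphi)$. So $\Xi\lrcorner\,dA_s$ is a multiple of $d\varphi$. It follows that the top-degree form $d\varphi\wedge(A_1-A_0)\wedge(dA_s)^{n-1}$ is annihilated by $\Xi$, and thus vanishes almost everywhere. By Stokes' formula, $\int\chi(\varphi)(dA_s)^n$ is independent of $s$ for every $\chi\in C_0^\infty(\R)$. Letting $\chi$ increase to $1$, we obtain
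\[
\int_{X^\circ}\big(\ddb\log(1+\varphi)\big)^n=\deg\sigma\int_{\C^n}\big(\ddb\log(1+|\zeta|^2)\big)^n=(2\pi)^n\deg\sigma.
\]
The left-hand side is positive, and $\deg\sigma$ is an integer.
\end{proof}

\begin{proposition}\label{Pdim}
$\dim\cO_m=(1+o(1))\,m^n/n!$ as $m\to\infty$.
\end{proposition}

\begin{proof}
The upper bound follows from \eqref{ord}. For the lower bound, fix $\delta>0$ and put $\psi=\log(1+\varphi)+\delta\log|\hat J|^2$ on $X^\circ$. Let $\mu=|d\hat w_1\wedge\dots\wedge d\hat w_n/\hat J|^2$. This is the limit under $\iota_j$ of the rescaled measures $|\Omega|^2$, so it is comparable to Lebesgue measure. Let $\mathcal H_m$ be the space of elements of $\bigoplus_{l\le(1+\delta e)m}\Gamma_l$ which lie in $L^2(e^{-m\psi}\mu)$.

We first transfer $\psi$ to $X_j$. By Lemma \ref{Lsep}, there are finitely many $h_i\in\cO_{k_i}$, $k_i\ge1$, whose leading terms have no common zero on $\R^n\setminus\{0\}$. The functions $\Phi_j=F^2+\sum|h_i^j|^{2/k_i}$ are psh on $X_j$, and converge to a function $\Phi\asymp|z|^2$. For $A>0$, the set $\{\psi\ge\Phi/A-A-1\}$ is compact in $X^\circ$. For large $j$ we thus obtain a psh function $\psi_j$ on $X_j$ by setting
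\[
\psi_j=\max\{\psi\circ\iota_j^{-1},\ \Phi_j/A-A\}
\]
on this set, and $\psi_j=\Phi_j/A-A$ elsewhere. Let $A=A_j\to\infty$ slowly. Then $\psi_j\circ\iota_j=\psi$ on any given compact subset of $X^\circ$ for large $j$, and the $\psi_j$ are locally uniformly bounded above on $\R^{2n}$.

Now let $\chi,f,H$ be data as in Lemma \ref{LH} for the weight $m\psi$, with compact support in $X^\circ$. Transplant them by $\iota_j$, apply Lemma \ref{LH} on $X_j$ with the weight $m\psi_j$, and let $j\to\infty$. By \eqref{moser} and Fatou's lemma, we get a limit function $\widetilde f$ with
\begin{equation}\label{transfer}
\int_{X^\circ}|\widetilde f-\chi f|^2e^{-m\psi}d\mu\le\int_{X^\circ}H|f|^2e^{-m\psi}d\mu.
\end{equation}
Since \eqref{moser} passes to the limit, $|\widetilde f|\le C(1+|z|)^{(1+\delta e)m}$. A limit function is holomorphic along the complexified curves $c_z$, so it is determined by its restriction to $\R^n$. By Lemma \ref{Llimit}, $\widetilde f\in\mathcal H_m$.

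At almost every point $z_0\in X^\circ$, the function $\psi$ has a second-order expansion $\psi=2{\rm Re}\,h+Q+o(|\zeta|^2)$ in holomorphic coordinates $\zeta$ centered at $z_0$. Here $h$ is a holomorphic polynomial and $Q$ is a positive Hermitian form. Take $f=e^{mh}$ and a cut-off $\chi$ at scale $Lm^{-1/2}$, so that $H\le C/L^2$. By \eqref{transfer}, the correction $\widetilde f-\chi f$ has relative size $O(1/L)$ in $L^2$, and also at $z_0$ by the sub-mean value inequality. Let $m\to\infty$ and then $L\to\infty$. The Gaussian integral shows that the Bergman measures $\mu_m$ of $\mathcal H_m$ satisfy
\[
\liminf_{m\to\infty}m^{-n}\mu_m\ge\frac{(\ddb\psi)^n}{(2\pi)^nn!}\quad\text{a.e. on }X^\circ.
\]
By \eqref{graded}, Fatou's lemma and Lemma \ref{Lmass}, we get $\liminf m^{-n}\dim\cO_{\lfloor(1+\delta e)m\rfloor}\ge1/n!$. It remains to let $\delta\to0$.
\end{proof}

\subsection{Affine coordinates}

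\begin{proof}[Proof of Theorem \ref{T1}]
We return to $X$. Fix $a\in M$ with $J(a)\ne0$, and $\varepsilon>0$ such that $\lambda=\frac{n+1}{1-\varepsilon}<n+2$. Put
\[
\mathcal V=\{f\in\cO_m:\ord_af\ge(1-\varepsilon)m\},\qquad Z=\Big\{z\in X:\ord_zf\ge\frac m{n+2}\ \text{ for all }f\in\mathcal V\Big\}.
\]
We claim that $a$ is an isolated point of the analytic set $Z$ when $m$ is large. Otherwise $Z$ contains a germ of a curve through $a$, with a tangent direction $[v]\in\C P^{n-1}$. All derivatives of $f\in\mathcal V$ of order less than $m/(n+2)$ vanish on this curve. So the initial form of $f$ at $a$ has multiplicity at least $m/(n+2)$ at $[v]$. For each $l\in[(1-\varepsilon)m,m]$, the initial forms of degree $l$ of elements of $\cO_m$ thus lie in a subspace of codimension at least $cm^{n-1}$. By \eqref{ord}, we get $\dim\cO_m\le\binom{m+n}n-c\varepsilon m^n$, which contradicts Proposition \ref{Pdim}.

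Fix such an $m$ and a basis $(f_i)$ of $\mathcal V$. For small $\delta>0$, consider
\[
\psi=\frac\lambda m\log\sum|f_i|^2+\delta\log(1+|w|^2).
\]
This weight is strictly psh near $a$, and $\psi\le2(n+1)\log|w-w(a)|+C$ there. By Skoda's integrability theorem (see \cite{De92}) and the claim, $e^{-\psi}$ is locally integrable on a punctured neighborhood of $a$. Moreover, $\psi\le2\lambda'\log\rho+C$ on $X$ for some $\lambda'<n+2$.

Lemma \ref{LH} now gives holomorphic functions $f$ with any prescribed $1$-jet at $a$ and $\int_X|f|^2\rho^{-2\lambda'}<\infty$. By \eqref{moser}, $|f|\le C\rho^{\lambda'-n}$. Since $\lambda'-n<2$, such a function is affine along every line.

Taking real parts, we obtain a smooth map $f:M\to\R^n$ which is affine along geodesics, with $df_a$ invertible. Since $f\circ\exp_a=f(a)+df_a$, it is a diffeomorphism. In the coordinates $f$ the geodesic coefficients vanish, and $\delta_jF=0$ says that $F$ does not depend on $x$. Thus $(M,F)$ is a Minkowski space.
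\end{proof}

\section{Uncertainty principles (proof of Theorem \ref{T3})}\label{S5}

\begin{proof}[Proof of Theorem \ref{T3}]
(i) By Theorem \ref{T2}, the manifold satisfies \eqref{three}. The statement follows from \cite[Theorem 1.1]{HKZ}.

The ``if'' parts of (ii) and (iii) are special cases of (i). We prove the converse statements.

(ii) We have $\lambda_F(M)\le l_F(M)^{-1/2}<\infty$. If an extremal exists, then \cite[Theorem 1.2]{HKZ} shows that $F$ is reversible, $\mathbf K=0$, and $\m$ is a multiple of $\m_{BH}$. Theorem \ref{T1} applies.

(iii) By \cite[Theorem 1.3]{HKZ} and its proof, $\mathbf K=0$, the measure $\m$ is a multiple of $\m_{BH}$, and $\m(B_{x_0}(r))=\mathscr L_\m(x_0)r^n$ for all $r>0$. By Theorem \ref{T1}, the universal cover is a Minkowski space. Its balls have the same measure as their images $B_{x_0}(r)$, so the covering is trivial.
\end{proof}

We conclude with the question that our method leaves open.

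\medskip
\noindent\textbf{Problem.} \textit{Is every complete reversible Finsler manifold of dimension $n\ge3$ with $\mathbf K=0$ locally Minkowskian, with no assumption on $l_F$?}
\medskip

Condition \eqref{growth} enters the proof of Theorem \ref{T2} only through Lemma \ref{Lcomplete}. To prove $\mathbf S_{BH}=0$ in general, it would therefore suffice to find any complete K\"ahler metric on $X$. The proof of Theorem \ref{T1}, in contrast, uses $l_F(M)>0$ throughout Section \ref{S4}.

\begin{thebibliography}{99}
\bibitem{AB} R. Aguilar, D. Burns, \emph{On the algebraicization of certain Stein manifolds}, arXiv:math/0010287.
\bibitem{AZ} H. Akbar-Zadeh, \emph{Sur les espaces de Finsler \`a courbures sectionnelles constantes}, Acad. Roy. Belg. Bull. Cl. Sci. 74 (1988), 281--322.
\bibitem{BCS} D. Bao, S.-S. Chern, Z. Shen, \emph{An introduction to Riemann-Finsler geometry}, Springer, 2000.
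\bibitem{BT} E. Bedford, B. A. Taylor, \emph{A new capacity for plurisubharmonic functions}, Acta Math. 149 (1982), 1--40.
\bibitem{Ber} R. Berman, \emph{Bergman kernels and local holomorphic Morse inequalities}, Math. Z. 248 (2004), 325--344.
\bibitem{BL} D. Burns, K. K. Leung, \emph{The complex Monge-Amp\`ere equation, Zoll metrics and algebraization}, arXiv:1510.03371.
\bibitem{CT} J. M. Combes, L. Thomas, \emph{Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators}, Comm. Math. Phys. 34 (1973), 251--270.
\bibitem{De82} J.-P. Demailly, \emph{Estimations $L^2$ pour l'op\'erateur $\bar\partial$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete}, Ann. Sci. \'Ecole Norm. Sup. 15 (1982), 457--511.
\bibitem{De92} J.-P. Demailly, \emph{Singular Hermitian metrics on positive line bundles}, Lecture Notes in Math. 1507, Springer, 1992, 87--104.
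\bibitem{Dbook} J.-P. Demailly, \emph{Complex analytic and differential geometry}, online book, 2012.
\bibitem{DT} E. Di Nezza, S. Trapani, \emph{Monge-Amp\`ere measures on contact sets}, arXiv:1912.12720.
\bibitem{Do} P. Dombrowski, \emph{On the geometry of the tangent bundle}, J. Reine Angew. Math. 210 (1962), 73--88.
\bibitem{DS} S. Donaldson, S. Sun, \emph{Gromov-Hausdorff limits of K\"ahler manifolds and algebraic geometry, II}, J. Differential Geom. 107 (2017), 327--371.
\bibitem{DK} T. Duchamp, M. Kalka, \emph{Singular Monge-Amp\`ere foliations}, Math. Ann. 325 (2003), 187--209.
\bibitem{GT} D. Gilbarg, N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{Gr} M. Gromov, \emph{Filling Riemannian manifolds}, J. Differential Geom. 18 (1983), 1--147.
\bibitem{GS} V. Guillemin, M. Stenzel, \emph{Grauert tubes and the homogeneous Monge-Amp\`ere equation}, J. Differential Geom. 34 (1991), 561--570.
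\bibitem{HKZ} L. Huang, A. Krist\'aly, W. Zhao, \emph{Sharp uncertainty principles on general Finsler manifolds}, arXiv:1811.08697.
\bibitem{KM} C.-W. Kim, K. Min, \emph{Finsler metrics with positive constant flag curvature}, Arch. Math. 92 (2009), 70--79.
\bibitem{K} A. Krist\'aly, \emph{Sharp uncertainty principles on Riemannian manifolds: the influence of curvature}, J. Math. Pures Appl. 119 (2018), 326--346.
\bibitem{K26} A. Krist\'aly, \emph{Finsler-Sobolev inequalities: optimality \& rigidity}, arXiv:2611.28624.
\bibitem{LM} C. LeBrun, L. J. Mason, \emph{Zoll manifolds and complex surfaces}, J. Differential Geom. 61 (2002), 453--535.
\bibitem{LS} L. Lempert, R. Sz\H oke, \emph{Global solutions of the homogeneous complex Monge-Amp\`ere equation and complex structures on the tangent bundle of Riemannian manifolds}, Math. Ann. 290 (1991), 689--712.
\bibitem{LXu} B. Li, Z. Xu, \emph{Sharp constants, threshold, and failure of uncertainty principles on non-trivial flat Finsler manifolds}, arXiv:2610.19609.
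\bibitem{LZ} B. Li, W. Zhao, \emph{Hilbert's fourth problem in the constant curvature setting}, arXiv:2510.25171.
\bibitem{LX} R. Li, Q. Xia, \emph{Sharp Sobolev inequality on Finsler measure spaces with nonnegative weighted Ricci curvature}, arXiv:2612.27878.
\bibitem{Liu} G. Liu, \emph{Three-circle theorem and dimension estimate for holomorphic functions on K\"ahler manifolds}, Duke Math. J. 165 (2016), 2899--2919.
\bibitem{OT} T. Ohsawa, K. Takegoshi, \emph{On the extension of $L^2$ holomorphic functions}, Math. Z. 195 (1987), 197--204.
\bibitem{Sh01} Z. Shen, \emph{Differential geometry of spray and Finsler spaces}, Kluwer, 2001.
\bibitem{Sh03} Z. Shen, \emph{Finsler metrics with $\mathbf K=0$ and $\mathbf S=0$}, Canad. J. Math. 55 (2003), 112--132.
\bibitem{So} K. Song, \emph{Revised Demailly's affineness criterion and algebraization of entire Grauert tubes}, arXiv:2605.05582.
\bibitem{We} A. Weinstein, \emph{On the volume of manifolds all of whose geodesics are closed}, J. Differential Geom. 9 (1974), 513--517.
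\bibitem{Wh} H. Whitney, \emph{Geometric integration theory}, Princeton University Press, 1957.
\end{thebibliography}

\end{document}
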